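\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linktocpage,citecolor=purple,linkcolor=blue]{hyperref}
\usepackage{xcolor}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\tGa}{\widetilde{\Gamma}}
\newcommand{\tj}{\widetilde{\jmath}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ddiv}{div}

\title{Hyperellipticity and the tropical Abel--Prym map: a short proof}
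\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Capobianco and Len: if $\tGa\to\Ga$ is a free double cover with $\tGa$ bridgeless of genus at least $2$, then $\tGa$ is hyperelliptic exactly when the Abel--Prym map $\Psi$ is harmonic of degree $2$. In one direction, a parity argument determines the fibres of $\Psi$. In the other, the divisor class $[\Psi^*y]-y$ turns out to be independent of $y$ and to have rank $1$. As a by-product, we recover the isomorphism between the Prym variety and the Jacobian of the image of $\Psi$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A free double cover of metric graphs $\pi\colon\tGa\to\Ga$, with covering involution $\iota$, is tied to its Prym variety by the \emph{Abel--Prym map}
\[
\Psi\colon\tGa\longrightarrow\Prym(\tGa/\Ga),\qquad p\longmapsto[p-\iota p].
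\]
For algebraic curves, this map has degree $2$ onto its image when the source is hyperelliptic, and is an embedding otherwise \cite[Section 12.5]{BL04}. Len and Zakharov \cite{LZ22} studied the tropical map on the symmetric powers of $\tGa$ and conjectured that its degree agrees with the algebraic one. For the map on $\tGa$ itself, Capobianco and Len obtained the following criterion, in which $\Psi$ is regarded as a map onto its image.

\begin{maintheorem}[Capobianco--Len \cite{CL25}; Theorems \ref{thm:forward} and \ref{thm:converse} below]\label{main}
Suppose that the source $\tGa$ of a free double cover of metric graphs is $2$-edge-connected and has genus at least $2$. Then $\Psi$ is a harmonic morphism of degree $2$ if and only if $\tGa$ is hyperelliptic.
\end{maintheorem}

The proof in \cite[Section 3]{CL25} first describes $\Psi$ for an arbitrary cover. It sorts the edges into four types, using \cite[Theorem 4.1]{LZ22} and a special basis of cycles. It then bounds the size of the fibres by combining an injectivity lemma for dilated edges, two separation lemmas and a transitivity lemma for disconnecting pairs. For the converse, it defines an involution piece by piece and checks its continuity by cases.

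Our purpose is to prove Theorem \ref{main} without that analysis. We do not bound the fibres of a general cover or choose a basis of cycles, and the converse requires no involution. Instead, each direction rests on one formula.

If $\tGa$ has hyperelliptic involution $\tj$ and hyperelliptic class $H$, then
\[
\Psi(p)=[p+\sigma p]-H,\qquad\text{where }\sigma=\iota\tj.
\]
Two $\sigma$-orbits with the same image therefore differ by the divisor of a $\sigma$-invariant function, and a parity argument shows that this happens only along edges flipped by $\sigma$. So $\Psi$ is the quotient by an involution, which is harmonic of degree $2$.

Conversely, if $\Psi$ is harmonic of degree $2$, then each point $y$ of its image gives a class of degree $2$,
\[
c(y)=[\Psi^*y]-y.
\]
We show that $c$ has derivative zero, and that its constant value has rank $1$.

We quote two results, both of which are also background to \cite{CL25}: the tropical Abel--Jacobi theorem, and the existence and uniqueness of the hyperelliptic involution. Everything else is proved here.

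Several ingredients have earlier sources. The divisors $p+\sigma p$, and $p+\iota q$ for $\Psi(p)=\Psi(q)$, come from the classical theory \cite[Section 12.5]{BL04}. The latter also underlies the converse in \cite{CL25}, and the description of the image as a quotient by $\sigma$ is \cite[Lemma 5.1]{CL25}. Evaluating cycles on edges is the idea behind the canonical map of Baker and Norine \cite[Section 5]{BN09}, and our use of an invariant function is close to their proof that pullback is injective on Jacobians. Lemma \ref{lem:min} is essentially due to Chan \cite[Lemma 3.1(i)]{Cha13}. Disconnecting pairs in hyperelliptic graphs were studied by Corey \cite{Cor21}, and we claim no novelty for the statement of Lemma \ref{lem:pairs}. The main new steps are the parity argument and the use of $c$.

The parity argument also gives the bridgeless case of \cite[Theorem 5.5]{CL25} in a few lines.

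\begin{maincorollary}[Section \ref{sec:image}]\label{cor}
If $\tGa$ is as in Theorem \ref{main} and hyperelliptic, then $\Jac(\Psi(\tGa))$ and $\Prym(\tGa/\Ga)$ are isomorphic as principally polarised tropical abelian varieties.
\end{maincorollary}

\subsection*{Open problems and future directions}
Capobianco and Len ask for versions of Theorem \ref{main} for dilated covers and for higher symmetric powers. Both formulas above make sense for dilated covers, but the parity argument needs $\iota$ to have no fixed points. It would be interesting to know what replaces it.

\section{Preliminaries}

Metric graphs are compact and connected. A \emph{rational function} $f$ is continuous and piecewise linear with integer slopes, and the coefficient of a point in $\ddiv f$ is the sum of the outgoing slopes there. We write $\simeq$ for linear equivalence and $[D]$ for the class of $D$. A class has \emph{rank at least $r$} if every effective divisor of degree $r$ is contained in an effective divisor of that class.

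Throughout, $\tGa$ is $2$-edge-connected of genus at least $2$. Unless we explicitly subdivide, its \emph{vertices} are the points of valency at least $3$, so loops are allowed. Edges are oriented, and $-e$ denotes the reverse of $e$. Two edges form a \emph{disconnecting pair} if removing their interiors disconnects $\tGa$. There are then two components, called the \emph{sides}, and both edges join one side to the other.

A \emph{cycle} is an element of $H_1=H_1(\tGa,\ZZ)$, and a \emph{circle} is a subgraph homeomorphic to $S^1$. Write $\gamma(e)$ for the coefficient of an edge $e$ in a cycle $\gamma$, and define
\[
\alpha(e)\colon H_1\longrightarrow\ZZ,\qquad\gamma\longmapsto\gamma(e).
\]
We attach the same functional to the segments of $e$ and to the tangent directions pointing along $e$. It has three basic properties.
\begin{itemize}
\item[(A1)] The functional $\alpha(e)$ takes the value $1$, because every edge lies on a circle.
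\item[(A2)] If $u_1,\dots,u_k$ are the tangent directions leaving a closed set with finitely many components, then $\sum\alpha(u_i)=0$, because a cycle enters the set as often as it leaves.
\item[(A3)] If $p$ moves along $e$ at unit speed, then $[p]$ moves with constant velocity $\alpha(e)$.
\end{itemize}
The last property comes from the tropical Abel--Jacobi theorem \cite[Theorem 6.2]{MZ08}: sending $[p-q]$ to the functional $\gamma\mapsto\int_q^p\gamma$ identifies the group of classes of degree $0$ with the torus $\Jac(\tGa)=\Hom(H_1,\R)/H_1$.

The next lemma serves both directions of Theorem \ref{main}.

\begin{lemma}\label{lem:min}
Let $\ddiv f=D-D'$, where $D\neq D'$ are effective divisors of degree at most $2$. Then exactly two tangent directions $u,u'$ leave the set where $f$ is minimal. Their base points add up to $D$, the slope of $f$ along each is $1$, and $\alpha(u)+\alpha(u')=0$. In particular, distinct points of $\tGa$ are never equivalent.
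\end{lemma}

\begin{proof}
Since $f$ is not constant, some direction leaves the minimum set $M$. By (A1) and (A2), at least two do. At a point of $M$, the outgoing slope is a positive integer in the directions that leave $M$, and zero in the others. The claims now follow from $\ddiv f\leq D$, from $\deg D\leq2$, and from (A2).
\end{proof}

\subsection{Harmonic morphisms and hyperelliptic graphs}

A continuous map $\phi$ of metric graphs is a \emph{morphism} if, after subdividing, it sends vertices to vertices and maps each edge $e$ linearly onto an edge or a vertex, with integer slope $\mu(e)\geq0$. It is \emph{harmonic} if, for every vertex $v$, the number
\[
m(v)=\sum_{e\text{ leaves }v,\ \phi(e)=\epsilon}\mu(e)
\]
is the same for all edges $\epsilon$ leaving $\phi(v)$. Its \emph{degree} is then $\sum_{\phi(e)=\epsilon}\mu(e)$, for any edge $\epsilon$ of the target. These notions do not depend on the subdivision.

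Put $m(x)=\mu(e)$ for $x$ in the interior of $e$. The \emph{pullback} of a point $y$ by a harmonic morphism is $\phi^*y=\sum_{\phi(x)=y}m(x)\,x$. If we subdivide so that there are no loops, then harmonicity says that
\begin{equation}\label{eq:pullback}
\phi^*y=\sum_{\phi(e)=\epsilon}\mu(e)\,p_e\qquad\text{for every closed edge $\epsilon$ containing $y$,}
\end{equation}
where $p_e$ is the point of $e$ over $y$.

The graph $\tGa$ is \emph{hyperelliptic} if it carries a class of degree $2$ and rank $1$. We use Chan's theorem \cite[Theorem 3.2 and Corollary 3.9]{Cha13} in the form given in \cite[Section 3]{KY15}.

\begin{theorem*}
If $\tGa$ is hyperelliptic, then it has exactly one isometric involution $\tj$ for which the topological quotient $\tGa/\tj$ is a tree.
\end{theorem*}

By uniqueness, $\tj$ commutes with every isometry of $\tGa$. Each cycle $\gamma$ pushes forward to zero in the tree, so $\tj\gamma=-\gamma$. Equivalently,
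\begin{equation}\label{eq:minus}
\alpha(\tj e)=-\alpha(e)\qquad\text{for every edge }e.
\end{equation}
By (A3), the class $H=[p+\tj p]$ is therefore independent of $p$. Moreover, $\tj$ maps each circle to itself and reverses its orientation, so \emph{every circle contains a fixed point of $\tj$}.

\subsection{The Abel--Prym graph and its metric}

A \emph{free double cover} $\tGa\to\Ga$ is the quotient by an isometric involution $\iota$ without fixed points. The map $\Psi$ takes values in a translate of the subtorus $\Prym(\tGa/\Ga)$ of $\Jac(\tGa)$. By (A3), its velocity along an edge $e$ is
\[
\Psi'(e)=\alpha(e)-\alpha(\iota e).
\]
The \emph{Abel--Prym graph} $Y=\Psi(\tGa)$ is thus a finite union of segments with integral directions. It is metrised by lattice length, which makes $\Psi\colon\tGa\to Y$ a morphism with slopes
\[
\mu(e)=\gcd\{\gamma(e)-\gamma(\iota e):\gamma\in H_1\}.
\]
An edge is \emph{contracted} if its slope is $0$.

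\begin{remark}
This is the metric used in \cite{CL25}. There, the slope is the greatest common divisor of the coefficients of $e$ in a basis of the \emph{antisymmetric} cycles, namely those negated by $\iota$. That basis consists of cycles of the form $\gamma-\iota\gamma$, and every cycle of this form is antisymmetric, so the two numbers agree.
\end{remark}

\section{Harmonicity of the Abel--Prym map}

In this section we prove Theorem \ref{main}. We start with the only facts that we need about a general cover. Part (1) is a weak form of \cite[Theorem 3.1]{CL25}.

\begin{lemma}\label{lem:edges}
Let $\tGa\to\Ga$ be a free double cover.
\begin{enumerate}
\item If $\mu(e)\neq1$, then $e$ and $\iota e$ form a disconnecting pair, and $\alpha(\iota e)=\pm\alpha(e)$.
\item No loop is contracted, and every vertex lies on an edge that is not contracted.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\iota e\neq\pm e$, since $\iota$ does not fix the midpoint of $e$. If the two edges do not form a disconnecting pair, then some circle contains $e$ and avoids $\iota e$, so $\mu(e)=1$. If they do, apply (A2) to one side. It gives $\alpha(\iota e)=-\alpha(e)$ when $e$ and $\iota e$ start on the same side, and $\alpha(\iota e)=\alpha(e)$ when they start on opposite sides.

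(2) Fix a vertex $v$ and a simple path from $v$ to $\iota v$. Let $e$ be a contracted edge leaving $v$, so that $\alpha(\iota e)=\alpha(e)$. By the proof of (1), the pair $e,\iota e$ separates $v$ from $\iota v$. Hence $e$ is not a loop, and the path either begins with $e$ or ends with $-\iota e$. This leaves at most two choices for $e$, whereas $v$ has valency at least $3$.
\end{proof}

We now turn to hyperelliptic graphs.

\begin{lemma}\label{lem:pairs}
If $\tGa$ is hyperelliptic, then $\tj$ exchanges the two edges of every disconnecting pair.
\end{lemma}

\begin{proof}
Let $e,e'$ be the pair, oriented so that both start on the same side. We claim that each vertex $v$ is on the same side as $\tj v$. Granting this, $\tj e$ crosses between the sides in the same direction as $e$, so it equals $e$ or $e'$. The first option is excluded by \eqref{eq:minus} and (A1).

To prove the claim, assume that $\tj v\neq v$. The map to the tree $T=\tGa/\tj$ is a local homeomorphism away from the fixed points of $\tj$. Therefore the image $\bar v$ of $v$ has valency at least $3$, and every leaf of $T$ is the image of a fixed point. Take three paths from $\bar v$ to leaves of $T$ that meet only at $\bar v$. One of them avoids the images of the midpoints of $e$ and $e'$. Lift it to a path $\delta$ from $v$ to a fixed point. Then $\delta\cup\tj\delta$ joins $v$ to $\tj v$ and avoids both midpoints.
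\end{proof}

When $\tGa$ is hyperelliptic, $\sigma=\iota\tj=\tj\iota$ is an involution. Call an edge \emph{fixed} if $\sigma e=e$, in which case it is fixed pointwise, and \emph{flipped} if $\sigma e=-e$.

\begin{proposition}\label{prop:fibres}
Suppose that $\tGa$ is hyperelliptic. Then $\Psi\circ\sigma=\Psi$, and the following hold.
\begin{enumerate}
\item The slope of $\Psi$ is $2$ on fixed edges, $0$ on flipped edges and $1$ on all other edges.
\item If $\Psi(p)=\Psi(q)$ and neither point is interior to a flipped edge, then $q\in\{p,\sigma p\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $[\iota p+\sigma p]=H$, we have
\[
\Psi(p)=[p+\sigma p]-H,\qquad\Psi'(e)=\alpha(e)+\alpha(\sigma e).
\]
This gives $\Psi\circ\sigma=\Psi$ and, by (A1), the slopes on fixed and flipped edges. Any other edge has $\iota e\neq\pm\tj e$, so its slope is $1$ by Lemmas \ref{lem:edges}(1) and \ref{lem:pairs}.

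For (2), suppose that $q\notin\{p,\sigma p\}$ and choose a rational function with
\[
\ddiv f=(p+\sigma p)-(q+\sigma q).
\]
The functions $f$ and $f\circ\sigma$ have the same divisor and the same minimum value, so they are equal. On a flipped edge, $f$ is linear and symmetric, hence constant.

We claim that all slopes of $f$ on fixed edges are even. Let $F$ be the union of the closed segments of fixed edges on which the slope is odd. At a point of $F$, the coefficient of $\ddiv f$ is even because the point is fixed by $\sigma$, and the tangent directions not fixed by $\sigma$ come in pairs with equal slopes. So $F$ has even valency at each of its points. If it were non-empty, it would contain a circle, and hence a fixed point of $\tj$. That point would be fixed by $\iota=\sigma\tj$, which is impossible.

Now let $u,u'$ be the two directions given by Lemma \ref{lem:min}. They are permuted by $\sigma$. As $f$ has slope $1$ along $u$, the edge containing $u$ is neither flipped nor fixed. Hence $\sigma u=u'$, and $\Psi'(u)=\alpha(u)+\alpha(u')=0$. This contradicts (1).
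\end{proof}

The first half of Theorem \ref{main} follows, by the usual computation for a quotient map (compare \cite[Section 2.2]{Cha13}).

\begin{theorem}\label{thm:forward}
If $\tGa$ is hyperelliptic, then $\Psi\colon\tGa\to Y$ is harmonic of degree $2$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:fibres}, the graph $Y$ has a model whose vertices are the $\sigma$-orbits of vertices and whose edges are the $\sigma$-orbits of unflipped edges. There is at least one such edge, by Lemma \ref{lem:edges}(2).

Let $v$ be a vertex of $\tGa$. An edge leaving $\Psi(v)$ is an orbit $\{e,\sigma e\}$ with $e$ leaving $v$. This orbit consists of two edges of slope $1$ or of one edge of slope $2$. If $\sigma v=v$, the whole orbit leaves $v$, so $m(v)=2$. If $\sigma v\neq v$, the orbit has two edges and only $e$ leaves $v$, so $m(v)=1$. Neither answer depends on the orbit, so $\Psi$ is harmonic. The slopes in each orbit add up to $2$, which is therefore the degree.
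\end{proof}

The second half uses only Lemmas \ref{lem:min} and \ref{lem:edges}.

\begin{theorem}\label{thm:converse}
If $\Psi\colon\tGa\to Y$ is harmonic of degree $2$, then $\tGa$ is hyperelliptic.
\end{theorem}

\begin{proof}
For $y\in Y$, write $\Psi^*y=p+q$. Then $y=[p-\iota p]=[q-\iota q]$, and we define
\[
c(y)=[\Psi^*y]-y=[p+\iota q]=[q+\iota p].
\]

We first show that $c$ is constant. Subdivide as in \eqref{eq:pullback}. Since $Y$ is connected, it is enough to treat one closed edge $\epsilon$ of $Y$. This edge is covered by two segments $e\neq e'$ of slope $1$, or by one segment $e=e'$ of slope $2$. Orient them compatibly with $\epsilon$, so that $\Psi'(e)=\Psi'(e')\neq0$. By \eqref{eq:pullback}, as $y$ runs over $\epsilon$, endpoints included, $p$ and $q$ run over $e$ and $e'$ at equal speeds. By (A3), we must therefore prove that
\[
\alpha(\iota e')=-\alpha(e).
\]
This equality holds up to sign. If $e=e'$, that is Lemma \ref{lem:edges}(1). If $e\neq e'$, take $y$ in the interior of $\epsilon$. The equivalent divisors $p+\iota q$ and $q+\iota p$ are distinct, since $p\notin\{q,\iota p\}$. Lemma \ref{lem:min} then gives directions at $p$ and $\iota q$ on which $\alpha$ takes opposite values, and these point along $\pm e$ and $\pm\iota e'$.

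To determine the sign, suppose that $\alpha(\iota e')=\alpha(e)$. Applying $\iota$ gives $\alpha(e')=\alpha(\iota e)$, and hence $\Psi'(e')=-\Psi'(e)$, a contradiction. Thus $c$ is constant. Call its value $H$.

Next, we show that every point $x\in\tGa$ lies in an effective divisor of class $H$. If $x$ is on a closed edge that is not contracted, then $m(x)>0$. So $\Psi^*\Psi(x)=x+q$ for some $q$, and $H=[x+\iota q]$.

Otherwise, $x$ lies on an edge $e$ of the unsubdivided graph that is contracted to a point $y$. By Lemma \ref{lem:edges}(2), the endpoints $a,b$ of $e$ are distinct and $m(a),m(b)>0$. Hence $\Psi^*y=a+b$. Let $x'$ be the reflection of $x$ in the midpoint of $e$. Then $a+b\simeq x+x'$ and $y=[x'-\iota x']$, so
\[
H=[a+b]-y=[x+\iota x'].
\]

The class $H$ thus has degree $2$ and rank at least $1$. If its rank were $2$, we would have $2x\simeq x+z$ for any two points $x,z$, contrary to Lemma \ref{lem:min}. So its rank is $1$.
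\end{proof}

\subsection{A non-hyperelliptic example}

Harmonicity is what makes the values of $c$ on adjacent edges of $Y$ agree. The following cover, obtained from \cite[Example 3.17]{CL25} by contracting the bridges, shows that a count of preimages would not be enough.

\begin{example}
Let $\iota$ be the antipodal map of a circle $C$, and choose $a,b\in C$ with $b\notin\{a,\iota a\}$. Form $\tGa$ by attaching a loop of length $1$ at each of $a,\iota a,b,\iota b$, and extend $\iota$ to the loops. Then $\Psi$ contracts $C$ and identifies the loops in antipodal pairs. So $Y$ is a figure eight, and each of its loops is covered by two edges of slope $1$. However, $c$ equals $[2a]$ on one open loop and $[2b]$ on the other, and these classes differ. Accordingly, $\Psi$ is not harmonic and $\tGa$ is not hyperelliptic.
\end{example}

\section{The Jacobian of the image for hyperelliptic double covers}\label{sec:image}

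A principally polarised tropical abelian variety is determined by a lattice with an inner product. For the Jacobian of a graph, this is the lattice of cycles with the pairing $\sum_e\gamma(e)\gamma'(e)\ell(e)$, where $\ell$ denotes length and each edge is counted once. For the Prym variety, it is the lattice of antisymmetric cycles on $\tGa$ with half of that pairing \cite[Section 2]{LZ22}.

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\tj$ negates all cycles, the antisymmetric cycles are the $\sigma$-invariant ones. Use the model of $Y$ from the proof of Theorem \ref{thm:forward}. The rules
\[
\Psi(v)\longmapsto v+\sigma v,\qquad\Psi(e)\longmapsto e+\sigma e
\]
define an injective map from the chain complex of $Y$ to that of $\tGa$. The $1$-chains in its image are the $\sigma$-invariant ones with even coefficients on the fixed edges.

Every $\sigma$-invariant cycle is such a chain. Indeed, the fixed edges on which it has an odd coefficient form a subgraph with even valencies, and this subgraph is empty, as in the proof of Proposition \ref{prop:fibres}. So $H_1(Y,\ZZ)$ maps isomorphically onto the antisymmetric cycles. Finally, an edge of $Y$ of length $\ell$ goes to a chain of squared norm $2\ell$, and distinct edges go to orthogonal chains. The isomorphism therefore doubles the pairing, as required.
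\end{proof}

\end{document}
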